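\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[Quad-graph equations with integrals in one direction]{On quad-graph equations with integrals in one direction only and the deformed Hietarinta equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Startsev proved that the generic Hietarinta equation has no integrals. His argument uses a two-point invertible transformation of Yamilov, which lowers the order of an integral and maps this equation to itself. We show that such transformations control the integrals of every autonomous quad-graph equation that is not Darboux integrable. If an equation of this kind has an integral of minimal order $k$, then $k-1$ successive Yamilov transformations necessarily exist and lead to an equation with a first-order integral.

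This allows us to list these equations for all $k\ge 3$. There are three families for $k=3$. For $k\ge 4$ there is only one, up to point transformations: the Hietarinta equation with an additional constant factor $q$, where $q$ is not a root of unity and a cross-ratio of the parameters equals $q^{k-1}$.

We also find the minimal orders of the integrals of this deformed equation for all values of its parameters. The case $q=1$ gives Startsev's result, and another special case confirms a conjecture of Garifullin and Yamilov.
\end{abstract}

\maketitle

\section{Introduction}

Consider the equation
\begin{equation}\label{hie}
\frac{z_{n,m}+e_2}{z_{n,m}+e_1}\,\frac{z_{n+1,m+1}+o_2}{z_{n+1,m+1}+o_1}
=q\,\frac{z_{n+1,m}+e_2}{z_{n+1,m}+o_1}\,\frac{z_{n,m+1}+o_2}{z_{n,m+1}+e_1},\qquad n,m\in\mathbb Z,
\end{equation}
with complex constants such that $q(e_2-e_1)(o_2-o_1)(e_2-o_1)(o_2-e_1)\ne0$. For $q=1$ it was found by Hietarinta \cite{hiet} and linearized in \cite{ram}. For arbitrary $q$ it appears, in another variable, in \cite{GY,GYu} as an autonomous discrete Burgers equation. We call \eqref{hie} the \emph{deformed Hietarinta equation} and put
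\begin{equation}\label{r}
r=\frac{(e_2-e_1)(o_2-o_1)}{(e_2-o_1)(o_2-e_1)} .
\end{equation}

Answering a question from \cite{GS}, Startsev \cite{St21} proved that for $q=1$, $r\ne1$ this equation has no integral in either lattice direction. Our purpose is to extend this result to all $q$ and, more importantly, to turn its method into a necessary and sufficient condition for the existence of an integral. The condition applies to any equation
\begin{equation}\label{hd}
u_{n+1,m+1}=F(u_{n,m},u_{n+1,m},u_{n,m+1}),\qquad F_1F_2F_3\not\equiv0,
\end{equation}
that is not Darboux integrable. Here $F_i$ is the derivative of $F$ with respect to its $i$-th argument. To make all compositions meaningful, we assume that $F$ is either a rational function or a holomorphic map $U^3\to U$, where $U\subseteq\mathbb C$ is a domain.

An \emph{$n$-integral of order $p$} of \eqref{hd} is a sequence of analytic functions $\Omega_m$ that depend on their first and last arguments and satisfy
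\[
\Omega_{m+1}(u_{n,m+1},\dots,u_{n+p,m+1})=\Omega_m(u_{n,m},\dots,u_{n+p,m})
\]
on solutions. As in \cite{St21}, explicit dependence on $m$ is allowed. The notion is local: it is enough that the $\Omega_m$, $m\ge0$, be defined near some solution. The interchange $n\leftrightarrow m$ gives the definition of an \emph{$m$-integral}. An equation with integrals of both kinds is \emph{Darboux integrable}.

If \eqref{hd} can be written as $\varphi(u_{n,m+1},u_{n+1,m+1})=\psi(u_{n,m},u_{n+1,m})$ with functionally independent $\varphi$ and $\psi$, then $v_{n,m}=\varphi(u_{n,m},u_{n+1,m})$ again satisfies a quad-graph equation. This is the two-point invertible transformation of Yamilov \cite{Yam90,Sit}. It lowers the order of an $n$-integral by one \cite{St14}. The general theorem of \cite{St21} deduces that an equation mapped to itself by such a transformation has no $n$-integrals. The Hietarinta equation is the only nonlinear example given there. A typical equation \eqref{hd} admits no Yamilov transformation at all, so the method seems to be rather special.

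We prove that it is general. If an equation has an $n$-integral of minimal order $k$ and is not Darboux integrable, then $k-1$ successive Yamilov transformations can be applied to it, and they lead to an equation with a first-order $n$-integral. We then find all such equations with $k\ge3$ (Theorem~\ref{main}). For $k\ge4$ they are, up to point transformations, exactly the equations \eqref{hie} in which $r=q^{k-1}$ and $q$ is not a root of unity. So, outside this family, an equation without $n$-integrals of order at most three either is Darboux integrable or has no $n$-integrals of any order. The Darboux integrable equations themselves are not classified here.

The closest earlier classifications restrict the order of the integral or the form of the equation. The papers \cite{St14a,St14} treat Darboux integrable equations with a first-order integral, or with a second-order integral and a Yamilov transformation. The paper \cite{HZP} lists the semi-discrete chains of a special form that have an integral in a given direction. For \eqref{hie} with $r=-1$ and $q^N=-1$, Garifullin and Yamilov \cite{GYu} determined the minimal orders to within one and conjectured their exact values. Theorem~\ref{thH} gives the exact orders for all parameters.

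\section{Deformed Hietarinta equation: transformations and subcases with integrals}

Let $S$ and $T$ denote the shifts in $n$ and $m$. We write formulas at the point $n=m=0$ and put $u=u_{0,0}$. The substitution $u=(z+o_2)/(z+o_1)$, used for $q=1$ in \cite{ram,St21}, brings \eqref{hie} to the form
\begin{equation}\label{H}
u_{1,1}(u+B)(Au_{0,1}+1)=q\,u_{0,1}(u_{1,0}+B)(Au+1),
\end{equation}
where $A=(e_1-o_1)/(o_2-e_1)$ and $B=(o_2-e_2)/(e_2-o_1)$. We denote this equation by $H_q(A,B)$. Note that $r=1-AB\ne0$, and that a non-zero $A$ can be made equal to $1$ by rescaling $u$.

The auto-transformation of \cite{Sit,St21} survives the deformation, but now it changes $r$.

\begin{lemma}\label{bir}
Let $B\ne0$ and $B'=1-r/q$. The formulas
\begin{equation}\label{dir}
v=\frac{y(Ax+1)}{qx}-1,\qquad \tilde v=\frac{(y+B)(Ax+1)}{x+B}-1
\end{equation}
define a birational map $(x,y)\mapsto(v,\tilde v)$ with the inverse
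\begin{equation}\label{inv}
\frac Bx+1=\frac{q(v+B')}{\tilde v},\qquad \frac By+1=\frac{(v+B')(\tilde v+1)}{(v+1)\tilde v}.
\end{equation}
If $x$ solves $H_q(A,B)$ and $y=Sx$, then $v$ solves $H_q(1,B')$ and $\tilde v=Tv$. The converse is also true.
\end{lemma}

\begin{proof}
Substituting $y(Ax+1)=qx(v+1)$ into the formula for $\tilde v$, we get $\tilde v=qx(v+B')/(x+B)$. This is the first formula in \eqref{inv}. The second follows from
\[
\frac By=\frac{AB+B/x}{q(v+1)}=\frac{(B'-1)\tilde v+v+B'}{(v+1)\tilde v}.
\]
When $y=Sx$, the equality $\tilde v=Tv$ is $H_q(A,B)$ by \eqref{dir}. When $\tilde v=Tv$, the equality $y=Sx$ is $H_q(1,B')$ by \eqref{inv}.
\end{proof}

Each application of the lemma divides $r$ by $q$. Starting with $v^0=u$ and $B\ne0$, we obtain rational functions $v^j$ of $u_{0,0},\dots,u_{j,0}$ that solve $H_q(1,1-rq^{-j})$ for $j\ge1$. The process stops only when $r=q^j$. On the other hand, $H_q(A,0)$ can be written as $T\Phi=q\Phi$ with $\Phi=u_{1,0}(Au+1)/u$, and so it has the first-order $n$-integral $q^{-m}T^m\Phi$. This proves the following statement.

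\begin{proposition}\label{exist}
If $B=0$, then \eqref{H} has a first-order $n$-integral. If $B\ne0$ and $r=q^j$ for an integer $j\ge1$, then it has a rational $n$-integral of order at most $j+1$.
\end{proposition}

\section{Laplace invariants and orders of integrals}\label{lap}

The rational (respectively, meromorphic) functions of finitely many values of $u$ on the boundary of a quadrant $n\ge n_0$, $m\ge m_0$ form a field. Equation \eqref{hd} embeds it into the field of any larger quadrant. Let $\K$ be the union of these fields. The shifts $S$ and $T$ are commuting automorphisms of $\K$. They act on differential forms over $\K$ and commute with $d$. A similar formalism is used in discrete-time control theory \cite{AKM}.

Angle brackets denote spans over $\K$, and $\xi\parallel\xi'$ means that two forms are non-zero and proportional. A $1$-form $\xi$ is \emph{integrable} if $\xi\wedge d\xi=0$. A \emph{point transformation} is the passage to a variable $\tilde u\in\K$ with $d\tilde u\parallel du$, so that locally $\tilde u=\phi(u)$.

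The differentials $du_{n,m}$ over a rectangle with sides $p$ and $p'$ span a space of dimension $p+p'+1$. We put
\[
V_j=\langle du_{n,m}:\ 0\le n\le j,\ m\in\mathbb Z\rangle .
\]
Each additional column enlarges such a space by one dimension. It follows that an $S$-invariant $1$-form lies in $V_0$. Hence a non-constant $J\in\K$ with $SJ=J$ is an $m$-integral.

We apply the discrete Laplace transformations of \cite{AdS} to the form $du$, as is done for differential equations in \cite{AK}. The form $\omega_0=du$ satisfies the relation
\begin{equation}\label{lin}
ST\omega_j=a_jS\omega_j+b_jT\omega_j+c_j\omega_j,\qquad a_jb_jc_j\ne0,
\end{equation}
with $j=0$ and $(a_0,b_0,c_0)=(F_2,F_3,F_1)$. Given \eqref{lin}, define the next form and the Laplace invariant by
\[
\omega_{j+1}=S\omega_j-T^{-1}(b_j)\,\omega_j,\qquad h_j=c_j+a_jT^{-1}(b_j).
\]
Then \eqref{lin} reads
\begin{equation}\label{step}
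T\omega_{j+1}=a_j\omega_{j+1}+h_j\omega_j .
\end{equation}
If $h_j=0$, we stop. Otherwise
\begin{equation}\label{plane}
\langle\omega_{j+1},T\omega_{j+1}\rangle=\langle\omega_j,S\omega_j\rangle,
\end{equation}
and applying $S$ to \eqref{step} gives \eqref{lin} for $\omega_{j+1}$, with
\begin{equation}\label{rec}
a_{j+1}=S(a_j),\qquad b_{j+1}=T^{-1}(b_j)\frac{S(h_j)}{h_j},\qquad c_{j+1}=c_j\frac{S(h_j)}{h_j}.
\end{equation}

\begin{lemma}\label{basis}
Let $h_i\ne0$ for all $i<j$. Then, for $p\ge0$,
\begin{equation}\label{span}
\langle\omega_j,T\omega_j,\dots,T^{j+p}\omega_j\rangle=\langle du_{n,m}:\ 0\le n\le j,\ 0\le m\le p\rangle .
\end{equation}
The forms $T^m\omega_j$, $m\in\mathbb Z$, are a basis of $V_j$. Together with $S^n\omega_j$, $n\ne0$, they are a basis of all $1$-forms. Moreover, $d\omega_i\in\Lambda^2V_i$ for $i\le j+1$.
\end{lemma}

\begin{proof}
Using \eqref{plane} $j$ times, we obtain \eqref{span}. Its right-hand side has dimension $j+p+1$, so the forms on the left are independent. Next, $\omega_j$ is a combination of $du_{0,0},\dots,du_{j,0}$ with non-zero extreme coefficients. Hence each successive shift of $\omega_j$ in $n$ supplies one new column. Finally, induction shows that $da_i$, $db_i$, $dc_i$, $dh_i$ lie in $V_{i+1}$. Therefore the differentials of the coefficients of $\omega_i$ lie in $V_i$.
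\end{proof}

For the plane $\Pi_j=\langle\omega_j,S\omega_j\rangle$, the lemma and \eqref{step} give
\begin{equation}\label{cap}
\langle\omega_j\rangle=\Pi_j\cap S^{-1}\Pi_j,\qquad \langle\omega_{j+1}\rangle=\Pi_j\cap T^{-1}\Pi_j .
\end{equation}
In particular, rescaling $\omega_0$ affects neither the lines $\langle\omega_j\rangle$ nor the vanishing of the $h_j$.

The vanishing of a Laplace invariant is known to be necessary for the existence of an integral \cite{AdS,stdl}. We also need the converse, whose continuous analogue is proved in \cite{SZ,JA}, and we include both proofs.

\begin{proposition}\label{crit}
Equation \eqref{hd} has an $n$-integral of minimal order $k$ if and only if $h_0\cdots h_{k-2}\ne0$ and $h_{k-1}=0$. In this case $\omega_k$ is integrable.
\end{proposition}

\begin{proof}
Let $h_0\cdots h_{p-1}\ne0$. By \eqref{span}, the $2p+2$ forms $du_{n,0}$, $du_{n,p+1}$, $0\le n\le p$, span $\langle\omega_p,\dots,T^{2p+1}\omega_p\rangle$ and are therefore independent. So an equality $\Omega_0=\Omega_{p+1}$ is impossible for an integral of order at most $p$.

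Let $h_{k-1}=0$, so that $T\omega_k=a_{k-1}\omega_k$. Since $V_k=V_{k-1}\oplus\langle\omega_k\rangle$, we have $\omega_k\wedge d\omega_k=\omega_k\wedge\beta$ with $\beta\in\Lambda^2V_{k-1}$, and $T\beta=a_{k-1}\beta$. But $\beta$ involves finitely many basis forms $T^m\omega_{k-1}$, and $T$ raises their indices. Hence $\beta=0$. By the Frobenius theorem, near a generic solution there is a function $\Omega$ with $d\Omega\parallel\omega_k$. As $d\Omega\parallel T^m\omega_k$, this function can be expressed through $u_{0,m},\dots,u_{k,m}$ for every $m$. These expressions form an $n$-integral of order $k$.
\end{proof}

We call $v^0=u,v^1,\dots,v^s\in\K$ a \emph{Yamilov chain} of length $s$ if
\[
\langle dv^{j+1},Tdv^{j+1}\rangle=\langle dv^j,Sdv^j\rangle,\qquad 0\le j<s .
\]
This says that $v^{j+1}$ and $Tv^{j+1}$ are independent functions of $v^j$ and $Sv^j$. In other words, each step is a Yamilov transformation.

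\begin{lemma}\label{chain}
If a Yamilov chain of length $s$ exists, then $dv^j\parallel\omega_j$ for $j\le s$, and \eqref{hd} has no $n$-integrals of order at most $s$.
\end{lemma}

\begin{proof}
If $dv^j\parallel\omega_j$ and $j<s$, then $dv^{j+1}\parallel\omega_{j+1}$ by \eqref{cap}. The independence of $dv^{j+1}$ and $Tdv^{j+1}$ gives $h_j\ne0$. It remains to apply Proposition~\ref{crit}.
\end{proof}

An auto-transformation produces chains of all lengths, so we recover the general theorem of \cite{St21}. We can also complete the study of \eqref{hie}.

\begin{theorem}\label{thH}
If $e_2=o_2$, then \eqref{hie} has a first-order $n$-integral. If $e_2\ne o_2$, it has an $n$-integral if and only if $r=q^j$ for some integer $j\ge1$. The minimal order is then $j+1$ for the least such $j$.

The same holds for $m$-integrals, with $e_2,o_2,q$ replaced by $e_1,o_1,q^{-1}$ and with the same $r$.
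\end{theorem}

\begin{proof}
Let $B\ne0$. The functions $v^j$ constructed after Lemma~\ref{bir} form a Yamilov chain. Its length is the least $j\ge1$ with $r=q^j$, and it is infinite if there is no such $j$. So the first part follows from Proposition~\ref{exist} and Lemma~\ref{chain}. The interchange $n\leftrightarrow m$ in \eqref{hie} amounts to the replacement $(e_1,e_2,o_1,o_2,q)\to(e_2,e_1,o_2,o_1,q^{-1})$, which preserves \eqref{r}.
\end{proof}

For $q=1$ this gives the result of \cite{St21}, because $r=1$ if and only if $(e_1-o_1)(e_2-o_2)=0$. The equation studied in \cite{GYu} becomes $H_q(-1,-2)$ after a translation of $u$, so it has $r=-1$. If $N$ is the least positive integer with $q^N=-1$, both its minimal orders equal $N+1$, as conjectured there.

\section{Construction of the second integral}

From now on, \eqref{hd} has an $n$-integral of minimal order $k$. Put $\omega=\omega_{k-1}$, $\theta=\omega_k$ and $\lambda=T^{-1}(b_{k-1})$. Then
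\begin{equation}\label{base}
S\omega=\lambda\omega+\theta,\qquad T\theta=a_{k-1}\theta .
\end{equation}
By Lemma~\ref{basis}, the forms $\eta_m=T^m\omega$ and $\theta_n=S^n\theta$, $m,n\in\mathbb Z$, are a basis of all $1$-forms. Let $\I$ be the ideal generated by the $\theta_n$. It is preserved by $S$ and $T$, and also by $d$, since $\theta$ is integrable. The quotient by $\I$ is the exterior algebra on the $\eta_m$, and in it
\begin{equation}\label{diag}
S\eta_m=T^m(\lambda)\,\eta_m .
\end{equation}
Following the idea of Cartan's method of equivalence, we will use the torsion of the coframe $\eta_m$ to normalize it. The next lemma guarantees that this leads to a non-constant invariant.

\begin{lemma}\label{top}
Let $\tau=\sum_{i<j}t_{ij}\,\eta_i\wedge\eta_j$ be a finite sum such that
\begin{equation}\label{jac}
\sum_{i<j}t_{ij}\,\bigl(T^i\tau\wedge\eta_j-\eta_i\wedge T^j\tau\bigr)=0 .
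\end{equation}
Then $\tau=0$. The same is true with $\eta_m$ replaced by $T^m(f\omega)$, $f\ne0$.
\end{lemma}

\begin{proof}
Let $\tau\ne0$, and suppose that the largest index $s$ occurring in $\tau$ is positive. Write $\tau=\beta\wedge\eta_s+\tau'$, where $\beta\ne0$ and $\tau'$ involve only smaller indices. The terms of \eqref{jac} containing $\eta_{2s}$ add up to $-\beta\wedge T^s\beta\wedge\eta_{2s}$. This is not zero, because $\beta$ and $T^s\beta$ have different largest indices, both less than $2s$. If the largest index is not positive, then the smallest one is negative, and we argue with it in the same way. Only the independence of the $\eta_m$ and the rule $T\eta_m=\eta_{m+1}$ were used.
\end{proof}

\begin{theorem}\label{second}
If at least one of the forms $\omega_1,\dots,\omega_{k-1}$ is not integrable, then there is a non-constant $J\in\K$ with $SJ=J$. In particular, \eqref{hd} is Darboux integrable.
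\end{theorem}

\begin{proof}
Suppose that $\omega_{j+1}$ is integrable for some $j\le k-2$. By \eqref{plane}, $d\omega_j\wedge\omega_j\wedge S\omega_j=0$. Since $d\omega_j\wedge\omega_j\in\Lambda^3V_j$ and $S\omega_j\notin V_j$, the form $\omega_j$ is integrable too. So the hypothesis implies $\omega\wedge d\omega\ne0$. This $3$-form lies in $\Lambda^3V_{k-1}$ and hence remains non-zero modulo $\I$.

The rest of the proof takes place in the quotient by $\I$. Write
\begin{equation}\label{str}
d\eta_0=\nu\wedge\eta_0+\tau,\qquad \tau=\sum_{i<j,\ ij\ne0}t_{ij}\,\eta_i\wedge\eta_j\ne0 .
\end{equation}
The form $\nu$ is defined up to a multiple of $\eta_0$. Applying $S$ to \eqref{str} and using \eqref{diag}, we obtain
\[
S(t_{ij})\,T^i(\lambda)\,T^j(\lambda)=\lambda t_{ij},\qquad S\nu=\nu+d\log\lambda+g\eta_0
\]
for some $g\in\K$. For every pair with $t_{ij}\ne0$, put
\[
\gamma_{ij}=d\log t_{ij}+(T^i+T^j-1)\nu .
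\]
Then $S\gamma_{ij}=\gamma_{ij}+(T^i+T^j-1)(g\eta_0)$.

Fix one such pair. As $ij\ne0$, we can choose $\nu$ so that the corresponding $\gamma_{ij}$ does not contain $\eta_0$. By \eqref{diag}, neither does $S\gamma_{ij}$, and hence $g=0$. With this choice, all the forms $\gamma_{ij}$ are $S$-invariant.

Suppose that they all vanish. Then $(T^i+T^j-1)d\nu=0$. The exponents $i$, $j$, $0$ are distinct, so a comparison of the largest indices gives $d\nu=0$. Differentiating \eqref{str}, we now get
\[
0=d\tau-\nu\wedge\tau=\sum t_{ij}\bigl(\gamma_{ij}\wedge\eta_i\wedge\eta_j+T^i\tau\wedge\eta_j-\eta_i\wedge T^j\tau\bigr).
\]
This is \eqref{jac}, which contradicts $\tau\ne0$.

Thus some $\gamma_{ij}$ is non-zero. By \eqref{diag}, each term of its expansion in the $\eta_m$ is $S$-invariant. Shifting a non-zero term in $m$, we obtain an $S$-invariant form $\zeta=f\eta_0\ne0$. The coefficients in
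\[
d\zeta=\sum_{i<j}J_{ij}\,T^i\zeta\wedge T^j\zeta
\]
satisfy $SJ_{ij}=J_{ij}$. If they were all constant, the identity $d^2\zeta=0$ and Lemma~\ref{top} would give $d\zeta=0$, and hence $\tau=0$. So one of the $J_{ij}$ is the required function.
\end{proof}

The proof produces the $m$-integral by differentiations, shifts and linear algebra alone. Note also that $T\omega_1=F_2\,du_{1,0}+F_1\,du$ is integrable if and only if $F_1/F_2$ does not depend on $u_{0,1}$. Together with Proposition~\ref{crit}, this yields a condition that does not involve $k$.

\begin{corollary}
If $F_1/F_2$ depends on the third argument of $F$, then \eqref{hd} either is Darboux integrable or has no $n$-integrals.
\end{corollary}

\section{Equations with integrals in one direction only}

We start with a fact of the kind familiar in web geometry.

\begin{lemma}\label{web}
Let three independent $1$-forms $\chi_i$ and their pairwise differences be integrable. Then there is a closed form $\alpha$ such that $d\chi_i=\alpha\wedge\chi_i$, $i=1,2,3$. Any two of these equalities determine $\alpha$ uniquely.
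\end{lemma}

\begin{proof}
We have $d\chi_i=\alpha_i\wedge\chi_i$, where $\alpha_i$ is defined up to a multiple of $\chi_i$. The integrability of $\chi_i-\chi_j$ means that $\alpha_i-\alpha_j\in\langle\chi_i,\chi_j\rangle$. So we can achieve $\alpha_1=\alpha_2=\alpha$, and in only one way. Then $\alpha_3-\alpha\in\langle\chi_1,\chi_3\rangle\cap\langle\chi_2,\chi_3\rangle=\langle\chi_3\rangle$. Finally, the equalities $d\alpha\wedge\chi_i=0$ for three independent forms imply $d\alpha=0$.
\end{proof}

Until Theorem~\ref{main}, we assume that $k\ge3$ and that \eqref{hd} has no $m$-integrals. By Proposition~\ref{crit} and Theorem~\ref{second}, all the forms $\omega_0,\dots,\omega_k$ are integrable. Put
\[
a=a_{k-2},\quad \sigma=S^{-1}\theta,\quad \xi_m=(a^{-1}T)^m\omega,\quad \ell_0=\lambda,\quad \ell_{m+1}=\frac{a\,T(\ell_m)}{S(a)},
\]
where $m\in\mathbb Z$. Since $a_{k-1}=S(a)$, formulas \eqref{base} and \eqref{step} give
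\begin{equation}\label{xi}
T\sigma=a\sigma,\qquad S(\xi_m-\sigma)=\ell_m\xi_m,\qquad \xi_{m+1}-\xi_m\parallel T^m\omega_{k-2}.
\end{equation}
So Lemma~\ref{web} applies to each triple $\sigma,\xi_m,\xi_{m+1}$. By its uniqueness statement, one closed form $\alpha$ serves for all $m$, and
\begin{equation}\label{alpha}
d\sigma=\alpha\wedge\sigma,\qquad d\xi_m=\alpha\wedge\xi_m,\qquad T\alpha=\alpha+d\log a .
\end{equation}
The last equality follows by differentiating $T\sigma=a\sigma$ and $T\xi_0=a\xi_1$. By \eqref{xi}, we also have $d(\ell_m\xi_m)=S\alpha\wedge\ell_m\xi_m$. Hence the closed form
\[
\pi_m=d\log\ell_m+\alpha-S\alpha
\]
is a multiple of $\xi_m$. The definition of $\ell_m$ and \eqref{alpha} show that $T\pi_m=\pi_{m+1}$.

\begin{lemma}\label{nonlin}
The forms $\pi_m$ are non-zero.
\end{lemma}

\begin{proof}
Otherwise $S\alpha=\alpha+d\log\lambda$. We show that the equation is then linear up to a point change of variable. Work on a large finite rectangle near a generic solution, and choose local functions $\rho_{n,m}$ with $d\log\rho_{n,m}=-S^nT^m\alpha$. The forms $\chi_{n,m}=\rho_{n,m}S^nT^m\omega$ are closed. By \eqref{base},
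\[
ST\omega=S(a)\,S\omega+T(\lambda)\,T\omega-\lambda S(a)\,\omega .
\]
In view of the formulas for $S\alpha$ and $T\alpha$, this relation and its shifts become relations with constant coefficients between the $\chi_{n,m}$. Thus all the $\chi_{n,m}$ have constant coordinates in the basis formed by $\chi_{n,0}$ and $\chi_{0,m}$.

By \eqref{plane}, the first formula in \eqref{cap} and descending induction on $j$, every shift of $\omega_j$, $j\le k-1$, is proportional to a form with constant coordinates. For $j=0$ these forms, being closed, equal $G_{n,m}(u_{n,m})\,du_{n,m}$. The four of them that belong to one cell are linearly dependent over $\mathbb C$. Hence, on the cell at $(n,m)$, the ratio $F_1/F_2$ is a constant multiple of $G_{n,m}(u_{n,m})/G_{n+1,m}(u_{n+1,m})$.

Let $G$ be the function obtained from $F_1/F_2$ by fixing generic values of its last two arguments. By analytic continuation, every $G_{n,m}$ is a constant multiple of $G$. So $G(u)\,du$ satisfies \eqref{lin} with constant coefficients. Taking this form as $\omega_0$, we find from \eqref{rec} that either $h_0=0$ or $h_j=h_0\ne0$ for all $j$. Both cases contradict Proposition~\ref{crit}, as $k\ge3$.
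\end{proof}

By a vector field $Z$ we mean a $\K$-linear functional on $1$-forms. It acts on $\K$ by $Z(f)=df(Z)$. Define $Z_0$ by $\xi_m(Z_0)=1$, $\theta_n(Z_0)=0$ for all $m$, $n$, and put $Z_n=S^nZ_0S^{-n}$.

\begin{lemma}\label{invol}
For $s\le k-1$, the span of any $s$ consecutive fields $Z_n$ is closed under commutators.
\end{lemma}

\begin{proof}
By \eqref{xi}, $Z_0$ annihilates $V_{k-2}$ but not $V_{k-1}$. So $Z_i$ annihilates the columns $i,\dots,i+k-2$ but not the column $i+k-1$. Therefore $Z_0,\dots,Z_{s-1}$ are independent. They annihilate the space spanned by the $\theta_n$ and the differentials of the columns $s-1,\dots,k-2$. This space has codimension $s$, so they span its annihilator. Since the space is spanned by integrable forms, its annihilator is closed under commutators.
\end{proof}

\begin{lemma}\label{normal}
There are $w\in\K$ with $dw\parallel\omega$ and a constant $q\ne0$ such that
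\begin{equation}\label{weq}
T\Phi=q\Phi
\end{equation}
and $d\Phi\parallel\theta$, where $\Phi$ is one of the functions
\begin{equation}\label{list}
\mathrm{(I)}\ \ \frac{(w+1)^p}{w_{1,0}},\ \ p\in\mathbb C\setminus\{0\},\qquad
\mathrm{(II)}\ \ \frac{e^{w}}{w_{1,0}},\qquad
\mathrm{(III)}\ \ \frac{e^{w_{1,0}}}{w}.
\end{equation}
(For non-integer $p$, local branches are meant.) Moreover, $dv\parallel\omega_{k-2}$, where $v=w_{0,1}/w$ in cases {\rm(I)}, {\rm(II)} and $v=w_{0,1}-w$ in case {\rm(III)}.
\end{lemma}

\begin{proof}
By \eqref{xi}, $\xi_m(Z_1)=1/\ell_m$. Using \eqref{alpha}, we find
\[
\xi_m([Z_0,Z_1])=Z_0(1/\ell_m)-d\xi_m(Z_0,Z_1)=\alpha(Z_1)-\frac{(\pi_m+S\alpha)(Z_0)}{\ell_m}.
\]
Lemma~\ref{invol} says that $[Z_0,Z_1]\in\langle Z_0,Z_1\rangle$. Hence there are $P,Q\in\K$, independent of $m$, such that
\begin{equation}\label{PQ}
\pi_m=(P+Q\ell_m)\,\xi_m .
\end{equation}
Note that $\ell_{m+1}\ne\ell_m$, because $d\log(\ell_{m+1}/\ell_m)=\pi_{m+1}-\pi_m\ne0$ by Lemma~\ref{nonlin}. So $P$ and $Q$ are unique, and applying $T$ to \eqref{PQ} gives $aT(P)=P$ and $S(a)T(Q)=Q$.

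The equality $d\pi_m=0$ reads
\[
\bigl(dP+P\alpha+\ell_m(dQ+Q\,S\alpha)\bigr)\wedge\xi_m=0 .
\]
For large $m$, the form $\xi_m$ occurs in neither $dP+P\alpha$ nor $dQ+Q\,S\alpha$, so the first factor vanishes. Taking two consecutive values of $m$, we conclude that $dP=-P\alpha$ and $dQ=-Q\,S\alpha$.

Thus $P$ and $S^{-1}Q$ both solve the system $d\rho=-\rho\alpha$, $aT(\rho)=\rho$. At least one of them is non-zero; call it $\rho$. Then $P=\kappa_1\rho$ and $Q=\kappa_2S(\rho)$ with constants $\kappa_1$, $\kappa_2$. Put $\mu=\rho\omega$ and $R=\lambda S(\rho)/\rho$. We obtain
\[
d\log R=\pi_0=(\kappa_1+\kappa_2R)\mu\ne0,\qquad S\mu-R\mu=S(\rho)\,\theta ,
\]
and the form $S(\rho)\theta$ is $T$-invariant. There are three cases.

(I) If $\kappa_1\kappa_2\ne0$, put $w=-\kappa_2R/(\kappa_1+\kappa_2R)$ and $p=-\kappa_1/\kappa_2$. Then $\kappa_1\mu=d\log w$ and $\kappa_1R\mu=p\,d\log(w+1)$.

(II) If $\kappa_2=0$, put $w=R$. Then $\kappa_1\mu=d\log w$ and $\kappa_1R\mu=dw$.

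(III) If $\kappa_1=0$, put $w=1/R$. Then $\kappa_2\mu=-dw$ and $\kappa_2R\mu=-d\log w$.

In each case $S\mu-R\mu$ is a constant multiple of $d\log\Phi$, and its $T$-invariance gives \eqref{weq}. The last assertion follows from $T\mu-\mu=\rho(\xi_1-\xi_0)$ and \eqref{xi}.
\end{proof}

We can now prove the main result. Here $k$ is again arbitrary.

\begin{theorem}\label{main}
Let \eqref{hd} have an $n$-integral of minimal order $k$ and no $m$-integrals.

{\rm(a)} There is a Yamilov chain of length $k-1$, and the equation for its last member has a first-order $n$-integral.

{\rm(b)} If $k=3$, then, after a point transformation,
\begin{equation}\label{sub}
u_{n+1,m}=\frac{w_{n,m+2}-w_{n,m+1}}{w_{n,m+1}-w_{n,m}},
\end{equation}
where $w$ satisfies \eqref{weq} with $\Phi$ from the list \eqref{list}. In case {\rm(I)} with $p=\pm1$, the constant $q$ is not a root of unity.

{\rm(c)} If $k\ge4$, then a point transformation brings \eqref{hd} to the deformed Hietarinta equation $H_q(1,1-q^{k-1})$, where $q\ne0$ is not a root of unity. Conversely, every such equation has an $n$-integral of minimal order $k$ and no $m$-integrals.
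\end{theorem}

\begin{proof}
To prove (a), it suffices to find $v^j\in\K$ with $dv^j\parallel\omega_j$ for $j\le k-1$. They form a chain by \eqref{plane}, and $\theta\in\langle dv^{k-1},Sdv^{k-1}\rangle$ gives the first-order integral. For $k=1$ there is nothing to prove. For $k=2$, Theorem~\ref{second} shows that $F_1/F_2$ does not depend on its third argument, and we take $v^1=T^{-1}F(u,u_{1,0},C)$ with a generic constant $C$. For $k\ge3$ the $v^j$ are constructed below.

Let $k\ge3$, take $w$ and $v$ from Lemma~\ref{normal}, and write $w_m=w_{0,m}$. In case (I) we have $w_{1,m}=(w_m+1)^p/(q^m\Phi)$. If $p=\pm1$ and $q^M=1$ with $M\ge1$, then the cross-ratio of $w_0,w_M,w_{2M},w_{3M}$ is $S$-invariant. So these values of $p$ and $q$ are excluded.

The field $Z_0$ annihilates all $T^mv$. After rescaling the fields $Z_n$, we may therefore assume that $Z_n(w_{n,m})=w_{n,m}$ in cases (I), (II) and $Z_n(w_{n,m})=1$ in case (III). Since the $Z_n$ annihilate all shifts of $\Phi$, we obtain
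\[
\begin{array}{llll}
\mathrm{(I)} & Z_{-1}(w_m)=\dfrac{p\,w_mw_{-1,m}}{w_{-1,m}+1}, & Z_0(w_m)=w_m, & Z_1(w_m)=\dfrac{w_m+1}{p};\\[10pt]
\mathrm{(II)} & Z_{-1}(w_m)=w_mw_{-1,m}, & Z_0(w_m)=w_m, & Z_1(w_m)=1;\\[4pt]
\mathrm{(III)} & Z_0(w_m)=1, & Z_1(w_m)=w_m, & Z_2(w_m)=w_mw_{1,m}.
\end{array}
\]
In all cases $\langle Z_0,Z_1\rangle$ is spanned by fields $E$ and $D$ with $E(w_m)=1$ and $D(w_m)=w_m$.

Let $k=3$. Then we take $v^1=v$ and $v^2=w$. The form $du_{1,0}$ lies in $\langle dw_0,dw_1,dw_2\rangle$ by \eqref{span}, and it is annihilated by $Z_0$ and $Z_1$. Hence it is proportional to the differential of $(w_2-w_1)/(w_1-w_0)$. This proves (b).

Let $k\ge4$. Put $y_m=1/(w_{-1,m}+1)$ in case (I), $y_m=w_{-1,m}$ in case (II) and $y_m=w_{1,m}$ in case (III). The three fields in each row above span $\langle E,D,Y\rangle$, where $Y(w_m)=w_my_m$. Modulo $\I$,
\[
dy_m\equiv-\frac{y_m}{p}\,\frac{dw_m}{w_m}\ \text{ in case (I)},\qquad dy_m\equiv\frac{dw_m}{w_m}\ \text{ in cases (II), (III)}.
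\]
So $[E,Y](w_m)$ equals $(1-1/p)y_m$ in case (I) and $y_m+1$ in the other cases. Lemma~\ref{invol} with $s=3$ gives
\begin{equation}\label{three}
[E,Y](w_m)=C_0+C_1w_m+C_2w_my_m
\end{equation}
with $C_i\in\K$ independent of $m$. Let $\delta$ be the vector field that annihilates all $\theta_n$ and all $dw_j$, $j\ne m$, and satisfies $\delta(w_m)=w_m$. For all large $m$ we have $\delta(C_i)=0$.

In cases (II) and (III), the operator $\delta(\delta-1)^2$ sends the right-hand side of \eqref{three} to $0$ and the left-hand side to $1$. These cases are therefore impossible.

In case (I), the functions $y_m$, $1$, $w_m$, $w_my_m$ are eigenvectors of $\delta$ with eigenvalues $-1/p$, $0$, $1$, $1-1/p$. If $p\ne1$, then \eqref{three} forces the first eigenvalue to coincide with one of the others. This happens only for $p=-1$, and then $2y_m=C_1w_m$. Thus $T^mS^{-1}\Phi=y_m/w_m$ is the same for all large $m$. So $q=1$, which was excluded above.

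We conclude that $p=1$ and $q$ is not a root of unity. Equation \eqref{weq} now says that $v^{k-1}=1/w$ solves $H_q(1,0)$. Suppose that $dv^{j+1}\parallel\omega_{j+1}$ and that $v^{j+1}$ solves $H_q(1,1-q^{k-2-j})$. Apply \eqref{inv} with $A=1$ and $B=1-q^{k-1-j}\ne0$. By Lemma~\ref{bir}, we get a solution $v^j\in\K$ of $H_q(1,1-q^{k-1-j})$ with $\langle dv^j,Sdv^j\rangle=\Pi_j$. Then $dv^j\parallel\omega_j$ by \eqref{cap}. This induction completes the proof of (a), and for $j=0$ it gives the point transformation required in (c). The converse in (c) follows from Theorem~\ref{thH}.
\end{proof}

\begin{remark}\label{conv}
None of the equations \eqref{weq} allowed in (b) has an $m$-integral. For $p=1$ this follows from Theorem~\ref{thH}. In the other cases, let $J(w_0,\dots,w_l)$ be the member with $n=0$ of such an integral. On the column $n$, the field $Z_n$ is proportional to the variation of $S^{n-1}\Phi$ with the column $n-1$ fixed. Since $J$ can be expressed through either column, $Z_n(J)=0$. Hence $J$ is annihilated by $E$, $Y$ and their commutators.

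Fix the values of all $S^n\Phi$ and write $\partial_m=\partial/\partial w_m$. Then $E=\sum\partial_m$. In case (I) we have $Y=\sum C_mw_m^s\partial_m$ with constants $C_m\ne0$ and $s=1-1/p$. In cases (II), (III) we have $Y=\sum w_m(\log w_m+C_m)\partial_m$. For $p=-1$, repeated commutation of $E$ with $[E,Y]$ gives the fields $\sum q^{jm}\partial_m$, $j\ge0$. Otherwise we commute $Y$ repeatedly with $E$, or with $[E,Y]$ if $s\ge3$ is an integer. This gives infinitely many fields $\sum C'_mw_m^{s'}\partial_m$ with $C'_m\ne0$ and distinct exponents $s'$. In both situations any $l+1$ of these fields are independent at a generic point, so $J$ is constant.
\end{remark}

The equation for $u$ given by \eqref{sub} is in general implicit. For $p=2$, $q=1$ it is rational:
\begin{equation}\label{ex}
\frac{u_{1,1}-u_{0,1}}{u_{0,1}^2+2u_{0,1}-u_{1,1}}=\frac{u\,(u_{1,0}-u)}{u^2+u_{1,0}} .
\end{equation}
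Indeed, put $t=(w_{-1,1}+1)/(w_{-1,0}+1)$, so that $w_{0,1}=t^2w$. Then \eqref{sub} gives $u=t(t_{0,1}-1)/(t-1)$ and $u_{1,0}=t^2(t_{0,1}^2-1)/(t^2-1)$. Solving these relations, we find
\[
t=1+\frac{2(u_{1,0}-u)}{u^2+2u-u_{1,0}},\qquad t_{0,1}=1+\frac{2u(u_{1,0}-u)}{u^2+u_{1,0}},\qquad w=\frac{t_{1,0}-1}{t^2-t_{1,0}} .
\]
The first two formulas yield \eqref{ex}, and $u,t,w$ is a Yamilov chain. Thus \eqref{ex} has the autonomous $n$-integral $(w+1)^2/w_{1,0}$ of minimal order three, and it has no $m$-integrals by Remark~\ref{conv}. The span of $Z_{-1},Z_0,Z_1$ is unaffected by point transformations, and it is closed under commutators for $p=1$ but not for $p=2$. So the condition $k\ge4$ in (c) cannot be weakened.

\begin{remark}
For $k\le2$, part (a) leaves arbitrary functions. For instance, \eqref{weq} with $\Phi=f(w)/w_{1,0}$ admits the substitution $u=w_{0,1}/w$ for any $f$, because $u_{1,0}=f(w_{0,1})/(qf(w))$. For $k=1$ and an autonomous integral, the Darboux integrable cases are described in \cite{St14a}.
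\end{remark}

We end with a simple test that gives one more proof of the result of \cite{St21} and needs neither transformations nor a linearization.

\begin{proposition}
Let $F$ be regular at $(C,C,C)$, with $F=C$ and $F_1+F_2F_3\ne0$ at this point. Then \eqref{hd} has neither $n$-integrals nor $m$-integrals.
\end{proposition}

\begin{proof}
Shifts do not change the value of a function on the solution $u_{n,m}=C$. By \eqref{rec} and induction, $a_j$, $b_j$, $c_j$ are regular on this solution and take the same values as $a_0$, $b_0$, $c_0$. So every $h_j$ takes the value $F_1+F_2F_3\ne0$, and Proposition~\ref{crit} applies. The hypothesis is symmetric in $n$ and $m$.
\end{proof}

A generic constant $C$ solves $H_1(A,B)$, and on this solution
\[
F_1+F_2F_3=\frac{ABC}{(AC+1)(C+B)} .
\]
This is non-zero exactly when $r\ne1$.

\end{document}
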